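\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title[The implicit function theorem with varying symmetries]{A short proof of the equivariant implicit function theorem with varying symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the implicit function theorem of Bettiol, Piccione and Siciliano for variational problems whose symmetry group depends on the parameter. The nearby critical points of each functional form a finite-dimensional disc. Orbits are open in this disc, so there is only one of them. No slice is constructed, and the groups need only be related through their infinitesimal generators. The non-smooth extensions of the theorem are also proved.
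\end{abstract}

\maketitle

\section{Introduction}

Solutions of a geometric variational problem are seldom isolated. An ambient isometry carries a constant mean curvature (CMC) hypersurface to another one, and the same is true of closed geodesics and harmonic maps. An implicit function theorem for such problems must therefore deform a whole orbit of solutions. For a fixed symmetry group, theorems of this kind are due to Dancer~\cite{Dan} for linear actions, and to Bettiol, Piccione and Siciliano~\cite{BPS1} for nonlinear actions of low regularity. In~\cite{BPS}, the latter authors allowed the group itself to change with the parameter. Their model example is the isometry group of a space form, which becomes compact as the curvature $\lambda$ becomes positive. The purpose of this paper is to simplify the proof of their theorem.

Let us recall the statement. A bundle of Lie groups $\mathcal G=\{G_\lambda:\lambda\in\Lambda\}$ acts by diffeomorphisms on a Banach manifold $X$, and for each $\lambda$ one has a $G_\lambda$-invariant functional $f_\lambda\colon X\to\R$ of class at least $C^2$. The equation to be solved is
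\begin{equation}\label{eq:crit}
\dd f_\lambda(x)=0.
\end{equation}
The action is assumed \emph{regular}: every orbit map
\[
\beta^\lambda_x\colon G_\lambda\to X,\qquad \beta_x^\lambda(g)=g\cdot x,
\]
is differentiable at the identity $1_\lambda$, and $\dd\beta_x^\lambda(1_\lambda)\colon\mathfrak g_\lambda\to T_xX$ depends continuously on $(\lambda,x)$. Write $\mathcal D^\lambda_x$ for the image of this linear map. A critical point $x$ of $f_\lambda$ is \emph{equivariantly nondegenerate} if $\ker\dd^2\!f_\lambda(x)=\mathcal D_x^\lambda$.

\begin{mainthm}[Bettiol--Piccione--Siciliano]
Let $x_0$ be an equivariantly nondegenerate critical point of $f_{\lambda_0}$, whose second variation is represented by a self-adjoint Fredholm operator, in the sense of Definition~\ref{def:fredholm}. There are open neighborhoods $U$ of $\lambda_0$ and $V$ of $x_0$, and a continuous map $U\ni\lambda\mapsto x_\lambda\in V$ with $x_{\lambda_0}=x_0$, such that, for all $(\lambda,x)\in U\times V$,
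\[
\dd f_\lambda(x)=0\quad\Longleftrightarrow\quad x\in G_\lambda\cdot x_\lambda .
\]
If $\Lambda$ is a manifold and the gradient-like map $(\lambda,x)\mapsto\delta f_\lambda(x)$ is of class $C^r$, $1\le r\le\infty$, then so is $\lambda\mapsto x_\lambda$.
\end{mainthm}

The proof in \cite{BPS} works \emph{across} the orbits. One chooses a slice $S$ through $x_0$ and proves that it stays transverse to the nearby orbits of all nearby groups. One then proves that the sets $G_\lambda\cdot S$ contain a common neighborhood of $x_0$, by transversality or by degree theory. Finally, one solves the variational problem restricted to $S$, a step for which \cite{BPS} refers to \cite{BPS1}.

The proof below works \emph{along} the orbits. Let $P$ be a projection onto the kernel $K$ of the second variation. In a chart centered at $x_0$, the equation
\[
\delta f_\lambda(x)+Px=k,\qquad k\in K,
\]
is solved by the ordinary implicit function theorem. Invariance forces its solutions to be exactly the critical points of $f_\lambda$. Hence, in a neighborhood $V$ that does not depend on $\lambda$, these critical points form a disc of dimension $\dim K$. Each orbit in the disc has at least this dimension, so it is open, and a disc is connected. The last step concerns one group $G_\lambda$ at a time, which is why no uniform control of the orbits is required.

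The ingredients have well-known precedents. Adding a projection to make a Fredholm operator invertible is Schmidt's form of the Lyapunov--Schmidt method. Solving modulo the kernel and then removing the error by a conservation law is an idea that \cite{BPS1} attributes, for CMC surfaces, to Kapouleas~\cite{Kap}; see \cite[Sec.~4]{BGPR} for its use in the $n$-body problem on space forms. The closest earlier argument is the one in \cite[Sec.~2]{BPS1}, which combines this idea with a dimension count. It treats CMC boundaries in a fixed ambient manifold, and is presented there as special to that problem. Finite-dimensional statements on stability of zeros and openness of orbits, the latter going back to Weil~\cite{Weil}, can be found in \cite[Props.~4.3 and 4.4]{CSS}. Using connectedness to place a submanifold in one orbit is familiar from Mather's lemma~\cite[Lemma~3.1]{Mat}. What we add is the observation that, once $k$ is treated as a parameter, these ideas give the general theorem, including the uniformity in $\lambda$.

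Section~\ref{sec:bundles} records the little that is needed about bundles of Lie groups, and Section~\ref{sec:regular} proves the Theorem. Section~\ref{sec:nonregular} proves, all at once, the extensions of \cite[Sec.~4]{BPS} to non-regular actions, actions by homeomorphisms, local actions and continuous bundles. The disc is obtained there in the same way. When orbit maps may fail to be differentiable even at critical points, we conclude with Brouwer's fixed point theorem, which takes the place of the degree argument of \cite{BPS,BPS1}. No result of these two papers is used.

\section{Bundles of Lie groups}\label{sec:bundles}

A \emph{smooth bundle of Lie groups} is a submersion $\mathcal G\to\Lambda$ whose fibers $G_\lambda$ are finite-dimensional Lie groups, with multiplication, inversion and identity section smooth on the total space. In the \emph{continuous bundles} of \cite[Sec.~4.3]{BPS}, the base $\Lambda$ is a topological space, the operations are continuous, and $\mathcal G$ is required to be a product near each $1_\lambda$. We use only two features of these objects:
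\begin{itemize}
\item[(G1)] the Lie algebras $\mathfrak g_\lambda$ form a vector bundle $\Lie(\mathcal G)$ over $\Lambda$;
\item[(G2)] there is a continuous map $h$, from a neighborhood of $(\lambda_0,1_{\lambda_0})$ in $\Lambda\times G_{\lambda_0}$ to $\mathcal G$, with $h(\lambda,g)\in G_\lambda$ and $h(\lambda_0,g)=g$.
\end{itemize}
Property (G1) is part of the setting of the Theorem, since continuity of $\dd\beta_x^\lambda(1_\lambda)$ means continuity as a section of $\Hom(\Lie(\mathcal G),TX)$. Property (G2) is the local form of submersions for smooth bundles, and is one of the axioms for continuous bundles. It is not needed until Section~\ref{sec:nonregular}. From now on, $\Lambda$ may be any topological space.

\section{The regular case}\label{sec:regular}

The Fredholm hypothesis is that of \cite[Def.~3.1]{BPS}. We spell out the dependence on $x$ and $\lambda$, for which the proof in \cite{BPS} relies on \cite[Axioms D1--D4]{BPS1}. Those axioms ask for more smoothness than is needed here.

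\begin{defin}\label{def:fredholm}
The second variation $\dd^2\!f_{\lambda_0}(x_0)$ is \emph{represented by a self-adjoint Fredholm operator} if there exist:
\begin{itemize}
\item[(a)] a Banach bundle $\mathcal E$ over $X$ with a continuous inclusion $TX\subset\mathcal E$, and possibly incomplete inner products $\langle\cdot,\cdot\rangle_x$ on its fibers, such that $e\mapsto\langle e,\cdot\rangle_x$ is a continuous injective morphism $\mathcal E\to TX^*$;
\item[(b)] \emph{gradient-like} sections $\delta f_\lambda$ of $\mathcal E$ with $\dd f_\lambda(x)=\langle\delta f_\lambda(x),\cdot\rangle_x$, such that $\delta f_\lambda(x)$ and its derivative in $x$ are continuous in $(\lambda,x)$;
\item[(c)] a Fredholm operator $J\colon T_{x_0}X\to\mathcal E_{x_0}$ of index $0$ with $\dd^2\!f_{\lambda_0}(x_0)[v,w]=\langle Jv,w\rangle_{x_0}$ for all $v,w\in T_{x_0}X$.
\end{itemize}
\end{defin}

Identify a neighborhood of $x_0$ with a neighborhood of $0$ in $B=T_{x_0}X$, and trivialize $\mathcal E$ over it with fiber $E=\mathcal E_{x_0}$. The gradient-like map becomes $F(\lambda,x)=\delta f_\lambda(x)\in E$, and \eqref{eq:crit} becomes $F(\lambda,x)=0$. Letting $t\to0$ in
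\[
t^{-1}\dd f_{\lambda_0}(tv)w=\big\langle t^{-1}F(\lambda_0,tv),w\big\rangle_{tv}
\]
and using (a), we see that $J=\partial_xF(\lambda_0,0)$. Set
\[
K=\ker J=\ker \dd^2\!f_{\lambda_0}(x_0)\subset B\subset E,
\]
and fix a bounded projection $P\colon B\to K$ onto this finite-dimensional space.

We use the implicit function theorem in the following standard form, see \cite[Ch.~III, \S8]{Sch}. Let $T$ be a topological space, and let $\Phi$ be an $E$-valued map defined near $(t_0,0)\in T\times B$, with $\Phi$ and $\partial_x\Phi$ continuous, $\Phi(t_0,0)=0$ and $\partial_x\Phi(t_0,0)$ invertible. Then there are arbitrarily small open neighborhoods $T_0$ of $t_0$ and $W$ of $0$ such that, for each $t\in T_0$, the map $\Phi(t,\cdot)$ has exactly one zero $u(t)$ in $W$. The map $u$ is continuous. If $\Phi$ is $C^r$ jointly in $x$ and some of the parameters, then $u$ is $C^r$ in those parameters.

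Our only auxiliary result does not involve the groups.

\begin{prop}\label{prop:disc}
Suppose that, for all $(\lambda,x)$ near $(\lambda_0,0)$,
\begin{equation}\label{eq:unobstructed}
F(\lambda,x)\in K\quad\Longrightarrow\quad F(\lambda,x)=0.
\end{equation}
Then there are arbitrarily small open neighborhoods $U$ of $\lambda_0$ and $V$ of $0$, and an open ball $D\subset K$ centered at $0$, such that, for each $\lambda\in U$, the projection $P$ maps
\[
Z_\lambda=\{x\in V:\dd f_\lambda(x)=0\}
\]
homeomorphically onto $D$. The inverse $u_\lambda\colon D\to Z_\lambda\subset B$ is of class $C^1$, and $u_{\lambda_0}(0)=0$. Moreover, $(\lambda,k)\mapsto u_\lambda(k)$ is continuous, and is $C^r$ if $F$ is.
\end{prop}

\begin{proof}
The operator $J+P\colon B\to E$ is Fredholm of index $0$, since $P$ has finite rank. Suppose $Jv+Pv=0$. By symmetry of the second variation, $\langle Jv,Pv\rangle_{x_0}=\langle JPv,v\rangle_{x_0}=0$, so pairing the equation with $Pv$ gives $Pv=0$. Then $Jv=0$, so $v\in K$ and $v=Pv=0$. Thus $J+P$ is invertible.

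The implicit function theorem now gives $U$, $D$ and $W$, with \eqref{eq:unobstructed} valid on $U\times W$, such that for each $(\lambda,k)\in U\times D$ the equation
\begin{equation}\label{eq:main}
F(\lambda,x)+Px=k
\end{equation}
has a unique solution $x=u_\lambda(k)$ in $W$, with the stated regularity. Let $V=W\cap P^{-1}(D)$. If $x=u_\lambda(k)$, then $F(\lambda,x)=k-Px$ lies in $K$, and therefore vanishes. Hence $Px=k$ and $x\in Z_\lambda$. Conversely, any $x\in Z_\lambda$ solves \eqref{eq:main} with $k=Px\in D$, so $x=u_\lambda(Px)$.
\end{proof}

By nondegeneracy, a basis of $K$ lifts through $\dd\beta_{x_0}^{\lambda_0}(1_{\lambda_0})$ to $\mathfrak g_{\lambda_0}$. Extending the lifts to local sections of $\Lie(\mathcal G)$, we get linear maps $\sigma_\lambda\colon K\to\mathfrak g_\lambda$, continuous in $\lambda$, with
\begin{equation}\label{eq:sigma}
\dd\beta_{x_0}^{\lambda_0}(1_{\lambda_0})\,\sigma_{\lambda_0}k=k\quad\text{for all }k\in K.
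\end{equation}

\begin{proof}[Proof of the Theorem]
Consider the quadratic form on $K$ given by
\[
q_{\lambda,x}(k)=\big\langle k,\ \dd\beta_x^\lambda(1_\lambda)\,\sigma_\lambda k\big\rangle_x ,
\]
where the first entry $k\in E$ is regarded as an element of $\mathcal E_x$. It depends continuously on $(\lambda,x)$ and is positive definite at $(\lambda_0,0)$, by \eqref{eq:sigma}. Since $\dim K<\infty$, it is positive definite in a neighborhood of $(\lambda_0,0)$, to which we restrict.

As $f_\lambda\circ\beta_x^\lambda$ is constant, we have
\begin{equation}\label{eq:noether}
\big\langle F(\lambda,x),\ \dd\beta_x^\lambda(1_\lambda)\,\xi\big\rangle_x=0\quad\text{for all }\xi\in\mathfrak g_\lambda.
\end{equation}
If $k=F(\lambda,x)$ lies in $K$, then taking $\xi=\sigma_\lambda k$ gives $q_{\lambda,x}(k)=0$, so $k=0$. Thus Proposition~\ref{prop:disc} applies. Set $x_\lambda=u_\lambda(0)$. Since $G_\lambda$ acts by diffeomorphisms that preserve $f_\lambda$, it preserves the set of critical points. In particular, every point of $G_\lambda\cdot x_\lambda$ is critical.

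For the converse, fix $\lambda\in U$ and $x\in Z_\lambda$. The map $\beta_x^\lambda$ is of class $C^1$. Indeed, $\beta^\lambda_x=\beta^\lambda_{g\cdot x}\circ R_{g^{-1}}$, where $R$ denotes right translation, so $\beta^\lambda_x$ is differentiable at every $g$, with derivative $\dd\beta^\lambda_{g\cdot x}(1_\lambda)\circ\dd R_{g^{-1}}(g)$ continuous in $g$. For $g$ near $1_\lambda$, the critical point $g\cdot x$ stays in $V$, so
\begin{equation}\label{eq:factor}
\beta_x^\lambda(g)=u_\lambda\big(P\beta_x^\lambda(g)\big).
\end{equation}
Positivity of $q_{\lambda,x}$ shows that $\dd\beta_x^\lambda(1_\lambda)\sigma_\lambda$ is injective. By \eqref{eq:factor} and the chain rule, $P\,\dd\beta_x^\lambda(1_\lambda)\sigma_\lambda\colon K\to K$ is also injective, hence onto. Thus $P\beta_x^\lambda$ is a submersion at $1_\lambda$, and takes small neighborhoods of $1_\lambda$ to neighborhoods of $Px$ in $D$. By \eqref{eq:factor} again, $G_\lambda\cdot x$ contains a neighborhood of $x$ in $Z_\lambda$.

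The orbits therefore partition $Z_\lambda$ into open subsets. Since $Z_\lambda$ is homeomorphic to the ball $D$, it is connected, and so $Z_\lambda\subset G_\lambda\cdot x_\lambda$.
\end{proof}

\begin{rem}
This proof never uses the total space $\mathcal G$. It applies to any collection of Lie groups $G_\lambda$, even of different dimensions, acting by diffeomorphisms and with $C^1$ orbit maps. The only link needed between them is that each vector of $K$ extend to a continuous field $(\lambda,x)\mapsto v(\lambda,x)\in\mathcal D_x^\lambda$ near $(\lambda_0,x_0)$. Such extensions of a basis of $K$ replace the map $\dd\beta_x^\lambda(1_\lambda)\sigma_\lambda$ above.
\end{rem}

\section{The non-regular case}\label{sec:nonregular}

On the space of unparametrized $C^{2,\alpha}$ hypersurfaces, ambient isometries act only by homeomorphisms, and differentiating an orbit map costs one derivative. To cover such problems, \cite[Sec.~4]{BPS} replaces the hypothesis of a regular action by diffeomorphisms with the following:
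\begin{itemize}
\item[(N1)] $\mathcal G$ is a smooth or continuous bundle of Lie groups, and the action $\mathcal G\times X\to X$ is continuous;
\item[(N2)] the set of critical points of $f_\lambda$ is $G_\lambda$-invariant (this is automatic for actions by diffeomorphisms);
\item[(N3)] $\beta_x^\lambda$ is differentiable at $1_\lambda$ for all $\lambda$ and all $x$ in a dense subset $X'\subset X$ containing $x_0$;
\item[(N4)] there are a Banach bundle $\mathcal Y$ over $X$ and continuous morphisms $j\colon\mathcal E\to\mathcal Y^*$ and $\kappa\colon TX\to\mathcal Y$, with $\kappa$ injective and $j_x(e)(\kappa_xv)=\langle e,v\rangle_x$, such that $\kappa_x\circ\dd\beta_x^\lambda(1_\lambda)$ extends from $\Lambda\times X'$ to a continuous section $\rho_{\lambda,x}$ of $\Hom(\Lie(\mathcal G),\mathcal Y)$ over $\Lambda\times X$.
\end{itemize}
The action in (N1) may be \emph{local}, i.e., defined only on an open subset of $\mathcal G\times X$ containing all pairs $(1_\lambda,x)$. In that case $G_\lambda\cdot x$ denotes the set of those $g\cdot x$ that are defined. Since we differentiate in a single chart, the charts of $X$ need only be continuously compatible.

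\begin{teo}\label{thm:nonregular}
The Theorem in the Introduction holds for actions satisfying {\rm(N1)--(N4)}.
\end{teo}

\begin{proof}
Keep the notation of Section~\ref{sec:regular}, but now set
\[
q_{\lambda,x}(k)=j_x(k)\big(\rho_{\lambda,x}\,\sigma_\lambda k\big).
\]
This form is continuous in $(\lambda,x)$ and equals $\langle k,k\rangle_{x_0}$ at $(\lambda_0,0)$, so it is positive definite nearby. For $x\in X'$, identity \eqref{eq:noether} reads $j_x\big(F(\lambda,x)\big)\circ\rho_{\lambda,x}=0$, and by density this holds throughout the chart. As before, \eqref{eq:unobstructed} follows and Proposition~\ref{prop:disc} applies. Set $x_\lambda=u_\lambda(0)$. By (N2), every point of $G_\lambda\cdot x_\lambda$ is critical.

For the converse, take $h$ as in (G2) and define
\[
\psi_\lambda(k)=h\big(\lambda,\exp(\sigma_{\lambda_0}k)\big)\cdot x_\lambda .
\]
Near $(\lambda_0,0)\in U\times K$, this is a continuous function of $(\lambda,k)$ with values in $V$, so $\psi_\lambda(k)\in Z_\lambda$. By \eqref{eq:sigma}, $P\psi_{\lambda_0}(k)=k+o(\|k\|)$. Hence, for a sufficiently small $\varepsilon>0$,
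\[
\|P\psi_\lambda(k)-k\|<\varepsilon\quad\text{whenever }\|k\|\le2\varepsilon,
\]
first for $\lambda=\lambda_0$ and then, by compactness of the ball, for all $\lambda$ in an open neighborhood $U'\subset U$ of $\lambda_0$. Let $V'=\{x\in V:\|Px\|<\varepsilon\}$, which contains every $x_\lambda$.

If $\lambda\in U'$ and $x\in Z_\lambda\cap V'$, then $k\mapsto Px+k-P\psi_\lambda(k)$ maps the closed ball of radius $2\varepsilon$ in $K$ continuously into itself. By Brouwer's theorem it has a fixed point $k$, that is, $P\psi_\lambda(k)=Px$. Since $P$ is injective on $Z_\lambda$, we get $x=\psi_\lambda(k)\in G_\lambda\cdot x_\lambda$. So $U'$ and $V'$ are the required neighborhoods.
\end{proof}

\begin{rem}
For a globally defined action, Brouwer's theorem and (G2) are unnecessary if $Z_\lambda\subset X'$. By elliptic regularity, this is the case for closed CMC hypersurfaces in smooth metrics, where $X'$ consists of the smooth hypersurfaces. Indeed, for $x\in Z_\lambda\subset X'$, formula \eqref{eq:factor} holds near $1_\lambda$ and can be differentiated there, giving
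\[
\rho_{\lambda,x}=\big(\kappa_x\circ\dd u_\lambda(Px)\big)\circ\big(P\,\dd\beta_x^\lambda(1_\lambda)\big).
\]
The first factor is injective on the finite-dimensional space $K$ and continuous in $x$, so the second factor is continuous in $x\in Z_\lambda$. It is also onto $K$, because positivity of $q_{\lambda,x}$ makes $\rho_{\lambda,x}\sigma_\lambda$ injective. Using right translations as before, $P\beta_x^\lambda$ is a $C^1$ submersion near $1_\lambda$, and the connectedness argument of Section~\ref{sec:regular} completes the proof.
\end{rem}

\end{document}
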